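\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.15in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\numberwithin{equation}{section}
\def\R{\mathbb R}\def\E{\mathbb E}\def\bH{\mathbb H}
\def\sB{\mathcal B}\def\sE{\mathcal E}\def\sF{\mathcal F}
\def\F{\mathbf F}\def\e{\mathbf e}\def\eps{\varepsilon}
\def\wt{\widetilde}\def\wh{\widehat}\def\ub{\overline\beta}

\begin{document}

\title[Boundary Harnack principle for kernels blowing up at the boundary]
{A short proof of the boundary Harnack principle for jump kernels blowing up at the boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cho, Kim, Song and Vondra\v{c}ek recently proved a boundary Harnack principle, with an explicit decay rate, for symmetric jump processes in $C^{1,\eta}$ open sets whose kernels may blow up at the boundary and which may be killed at a critical rate. We give a short proof under the same assumptions. A harmonic function is touched once from below and once from above by explicit barriers. This shows that it is comparable to a power of the distance to the boundary times a weighted integral of itself. The proof uses no heat kernel or Green function estimates, no box method, no Carleson estimate and no interior Harnack inequality.
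\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}\label{s:intro}

The boundary Harnack principle states that nonnegative harmonic functions vanishing on the same part of the boundary decay there at the same rate. It was proved for isotropic stable processes in \cite{B97} and for censored stable processes in \cite{BBC03}, and it is now known for many jump processes; see \cite{BKK08, BKK15, CC24, RS19}. In these works the jump kernel does not become singular when one of its two variables approaches the boundary.

Such singularities do occur, for instance for traces of stable processes and in the nonlocal Neumann problem. Kim, Song and Vondra\v{c}ek developed the interior theory for these kernels in \cite{KSV23} and treated the half-space in \cite{KSV25}. Cho, Kim, Song and Vondra\v{c}ek \cite{CKSV} then proved the boundary Harnack principle in $C^{1,\eta}$ open sets, continuing their work \cite{CKSV24} on kernels that decay at the boundary.

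The proof in \cite{CKSV} starts from heat kernel estimates and a barrier computation. A box method turns these into sharp exit probabilities, which give bounds on Green functions and Green potentials. Those bounds and the interior Harnack inequality yield a Carleson estimate, and finally the theorem. In this paper we shorten the barrier computation and deduce the theorem from it directly, by the maximum principle.

\medskip

We first recall the setting of \cite{CKSV}. Let $d\ge1$ and $\alpha\in(0,2)$. Write $x=(\wt x,x_d)$, $\e=(\wt 0,1)$ and $\bH=\{x_d>0\}$. For an open set $D\subset\R^d$, put $\delta(x)=\operatorname{dist}(x,D^c)$ and $B_D(x,r)=D\cap B(x,r)$.

We assume that $D$ is a $C^{1,\eta}$ open set, $\eta\in(0,1]$, with characteristics $(\wh R,\Lambda)$, where $\wh R\le1\wedge(4\Lambda)^{-1/\eta}$. Thus each $\xi\in\partial D$ is the origin of an orthonormal coordinate system $\mathrm{CS}_\xi$ in which
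\[
B_D(\xi,\wh R)=\{y\in B(0,\wh R):y_d>\Psi(\wt y)\}.
\]
Here $\Psi$ and $\nabla\Psi$ vanish at $\wt0$, and $\nabla\Psi$ is $\eta$-H\"older with constant $\Lambda$ (for $d=1$, $\Psi=0$). We also assume that $\partial D$ has Assouad dimension $d-1$. That is, for each $\lambda>d-1$ and all $0<s\le R$, the part of $\partial D$ in a ball of radius $R$ can be covered by $C(\lambda)(R/s)^\lambda$ balls of radius $s$.

Let $\Phi:[0,\infty)\to[1,\infty)$ be continuous and increasing, with $\Phi(0)=1$. Let $\ub$ be the infimum of those $\beta\ge0$ for which $\Phi(r)/\Phi(s)\le C(\beta)(r/s)^\beta$ whenever $0<s\le r$. The jump kernel is $J(x,y)=\sB(x,y)|x-y|^{-d-\alpha}$, where $\sB$ is a symmetric Borel function on $D\times D$ subject to three conditions.

\medskip\noindent\textbf{(A)} We have $\ub<1\wedge\alpha$ and, for some $A_0\in(0,\infty]$,
\[
\sB(x,y)\asymp\Phi\left(\frac{(|x-y|\wedge A_0)^2}{(\delta(x)\wedge A_0)(\delta(y)\wedge A_0)}\right),\qquad x,y\in D.
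\]

\noindent\textbf{(B1)} In the case $\alpha\ge1$, for some $\theta_0>\alpha-1$,
\[
|\sB(x,x)-\sB(x,y)|\le C\left(\frac{|x-y|}{\delta(x)\wedge\delta(y)\wedge\wh R}\right)^{\theta_0},\qquad x,y\in D.
\]

\noindent\textbf{(B2)} There are $\nu\in(0,\eta)$, $\theta_1,\theta_2>0$ and a Borel function $\F_0\ge0$ on $\{w_d>-1\}$, with $\F_0(0)=1$, for which the following holds. For $\xi\in\partial D$ and $R=\wh R/8$, put
\[
E^\xi=\{y\text{ in }\mathrm{CS}_\xi:\ |\wt y|<R/4,\ 4R^{-\nu}|\wt y|^{1+\nu}<y_d<R/2\}.
\]
If $x,y\in E^\xi$, and $l_+$, $l_-$ are the largest and the smallest of $|x-y|$, $\delta(x)$, $\delta(y)$, then
\[
\Big|\sB(x,y)-\sB(x,x)\F_0\Big(\frac{y-x}{x_d}\Big)\Big|+\Big|\sB(x,y)-\sB(y,y)\F_0\Big(\frac{y-x}{x_d}\Big)\Big|\le C\Big(\frac{l_+}{l_-}\Big)^{\theta_1}l_+^{\theta_2}.
\]

Set $\F(w)=\frac12\big(\F_0(w)+\F_0(-w/(1+w_d))\big)$. For $(\alpha-1)_+\le q<\alpha-\ub$, set
\begin{equation}\label{e:Cq}
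C(\alpha,q,\F)=\int_{\R^{d-1}}\int_0^1\frac{(s^q-1)(1-s^{\alpha-1-q})}{(1-s)^{1+\alpha}}\,\frac{\F\big((s-1)(\wt u,1)\big)}{(1+|\wt u|^2)^{(d+\alpha)/2}}\,ds\,d\wt u,
\end{equation}
where $\wt u$ is omitted if $d=1$. The killing potential is a Borel function $\kappa\ge0$ on $D$ satisfying the next condition.

\medskip\noindent\textbf{(K)} For some $\theta_3>0$ and $0\le\kappa_0<\lim_{q\uparrow\alpha-\ub}C(\alpha,q,\F)$, with $\kappa_0>0$ if $\alpha\le1$,
\[
|\kappa(x)-\kappa_0\sB(x,x)\delta(x)^{-\alpha}|\le C\delta(x)^{\theta_3-\alpha}\ \text{ if }\delta(x)<1,\qquad\kappa(x)\le C\ \text{ if }\delta(x)\ge1.
\]

By Lemma \ref{l:halfspace} below, exactly one $p\in[(\alpha-1)_+,\alpha-\ub)$ satisfies $C(\alpha,p,\F)=\kappa_0$, and $p>0$.

Let $(\sE,\sF)$ be the closure in $L^2(D)$ of the form
\[
\sE(u,v)=\frac12\iint_{D\times D}(u(x)-u(y))(v(x)-v(y))J(x,y)\,dx\,dy+\int_Duv\,\kappa\,dx
\]
on $\mathrm{Lip}_c(D)$. Let $X$ be the associated Hunt process. As in \cite{CKSV}, it is the version that starts from every point of $D$ and has a transition density; no bound on this density will be used. Functions are set equal to $0$ at the cemetery point, and $\tau_U$ is the first exit time from $U$. A function $f:D\to[0,\infty)$ is \emph{harmonic} in an open set $G\subset D$ if $f(x)=\E_xf(X_{\tau_U})$ whenever $x\in U$ and $U$ is a bounded open set with $\overline U\subset G$.

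The following is the main theorem of \cite{CKSV}.

\begin{thm}[Boundary Harnack principle]\label{t:BHP}
Let $D$ be a $C^{1,\eta}$ open set whose boundary has Assouad dimension $d-1$, and assume {\bf(A)}, {\bf(B1)}, {\bf(B2)} and {\bf(K)}. Let $Q\in\partial D$ and $0<r\le\wh R$. Let $f\ge0$ be a Borel function on $D$ that is harmonic in $B_D(Q,r)$ and vanishes continuously on $\partial D\cap B(Q,r)$. Then
\[
\frac{f(x)}{\delta(x)^p}\le C\,\frac{f(y)}{\delta(y)^p},\qquad x,y\in B_D(Q,r/2),
\]
with $C$ independent of $Q$, $r$ and $f$.
\end{thm}

It follows at once from a more precise statement, which identifies the size of $f/\delta^p$. Define
\[
m_{Q,r}(y)=\frac1{(r+|y-Q|)^{d+\alpha}}\,\Phi\left(\frac{((r+|y-Q|)\wedge A_0)^2}{(r\wedge A_0)(\delta(y)\wedge A_0)}\right).
\]

\begin{thm}\label{t:main}
In the situation of Theorem \ref{t:BHP}, $\int_Df\,m_{Q,r}\,dy$ is finite and
\[
f(x)\asymp\Big(\frac{\delta(x)}r\Big)^p\,r^\alpha\int_Df(y)\,m_{Q,r}(y)\,dy,\qquad x\in B_D(Q,r/2),
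\]
with comparison constants independent of $Q$, $r$ and $f$.
\end{thm}

We now describe the method and its sources. The barriers $\rho^p\pm\rho^q$, where $\rho$ is a regularized distance and $q>p$, are taken from \cite[Section 5]{CKSV}. So is the plan of estimating them by comparison with the half-space. We add two observations.

First, the barrier estimate survives multiplication by an arbitrary $C^2$ function. Barriers can therefore be localized freely, and this replaces the box method.

Second, take $r=1$ and $q<\alpha-\ub$. The correction $\rho^q$ contributes a term of size $\delta^{q-\alpha}$ to the generator. This dominates the rate of long jumps, which is at most of order $\delta^{-\beta}$ for any $\beta>\ub$. So the effect of distant values of $f$ is absorbed pointwise, and no Green potential has to be estimated.

Comparing a harmonic function with a weighted integral of itself is a known approach; see \cite{BKK08, BKK15}. The closest precedent for our argument is the work of Ros-Oton and Serra \cite{RS19} on uniformly elliptic kernels, and our lower bound adapts the touching proof of \cite[Theorem 2.2]{RS19}. Our upper bound uses a test function that blows up on a sphere, as in Caffarelli and Silvestre \cite[Theorem 5.1]{CS11}. The formula for $\rho$ is a variant of one due to David, Feneuil and Mayboroda \cite{DFM19}.

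Section \ref{s:geometry} contains elementary estimates on $D$ and $J$, and Section \ref{s:F} treats the half-space integral. Section \ref{s:X} derives a touching lemma from Dynkin's formula. The barrier estimate is proved in Section \ref{s:barriers}, and Theorem \ref{t:main} in Section \ref{s:bhp}. Apart from the existence of $X$, the only results we quote are two textbook facts on Dirichlet forms, stated in the proof of Lemma \ref{l:Dynkin}.

The letters $c$ and $C$ denote positive constants that may change from line to line. They, and the constants implicit in $\asymp$ and $O(\cdot)$, depend only on the data in the assumptions and on the exponents under consideration.

\section{Estimates on the open set and the jump kernel}\label{s:geometry}

\subsection{Scaling}
Given $Q$ and $r$ as in Theorem \ref{t:main}, replace $D$, $\sB$, $\kappa$ and $X$ by
\[
(D-Q)/r,\qquad\sB(Q+r\,\cdot\,,Q+r\,\cdot\,),\qquad r^\alpha\kappa(Q+r\,\cdot\,),\qquad(X_{r^\alpha t}-Q)/r.
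\]
Since $r\le1$, the new objects satisfy all the assumptions with the same $\wh R$, $\Lambda$, $\Phi$, $\F_0$, $\kappa_0$ and exponents. The remaining constants are independent of $Q$ and $r$, except that $A_0$ becomes $A=A_0/r$. For {\bf(B2)} this uses $rE^\xi\subset E^\xi$ in $\mathrm{CS}_\xi$, and for {\bf(K)} it uses $\kappa\le C(\delta\wedge1)^{-\alpha}$. No constant below depends on $A$. Hence \emph{we assume from now on that $Q=0$ and $r=1$}, and we write
\[
\Omega=B_D(0,1),\qquad m=m_{0,1}.
\]
Note that $\delta<1$ on $\Omega$.

\subsection{An explicit regularized distance}
Since $\nu<\eta$, we have $|\Psi(\wt y)|\le\Lambda|\wt y|^{1+\nu}$ for $|\wt y|\le1$. If $t=\delta(x)<\wh R$ and $\xi\in\partial D$ is a nearest point to $x\in D$, then $x=t\e$ in $\mathrm{CS}_\xi$. Define
\[
\rho(x)=\frac{c_d}{I(x)},\qquad I(x)=\int_{D^c}\frac{dw}{|x-w|^{d+1}},\qquad c_d=\int_{\bH^c}\frac{dw}{|\e-w|^{d+1}}.
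\]

\begin{lemma}\label{l:rho}
{\rm(i)} In any system $\mathrm{CS}_\xi$, $|\delta(y)-(y_d)_+|\le C|y|^{1+\nu}$ for all $y\in\R^d$.

\noindent{\rm(ii)} The function $\rho$ is smooth in $D$. On $\{0<\delta\le1\}$,
\[
\rho\asymp\delta,\qquad|\rho-\delta|\le C\delta^{1+\nu},\qquad|\nabla\rho|+\delta|\nabla^2\rho|\le C.
\]
\end{lemma}

\begin{proof}
(i) Both terms lie in $[0,|y|]$, so we may assume $|y|\le\wh R/4$. The point $(\wt y,y_d\wedge\Psi(\wt y))$ is in $D^c$, which gives $\delta(y)\le(y_d)_++\Lambda|y|^{1+\nu}$. A point $w\in D^c$ nearest to $y$ has $|w|\le2|y|$ and $w_d\le\Psi(\wt w)$. This gives $\delta(y)\ge y_d-w_d\ge y_d-C|y|^{1+\nu}$.

(ii) Let $t=\delta(x)\le1$. Integrating over $\{|w-x|\ge t\}$ shows that $|\nabla^jI(x)|\le Ct^{-1-j}$ for $j=0,1,2$. Also $I(x)\ge c$, because $D^c\cap B(\xi,\wh R)$ has measure at least $c$ for every $\xi\in\partial D$.

Suppose $t<\wh R/2$, and use coordinates in which $x=t\e$. A point $w\in B(0,\wh R)$ in the symmetric difference of $D^c$ and $\bH^c$ satisfies $|w_d|\le\Lambda|\wt w|^{1+\nu}$ and $|x-w|\ge t\vee|\wt w|$. As $\nu<1$,
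\[
\Big|I(x)-\frac{c_d}t\Big|\le C+C\int_{\R^{d-1}}\frac{|\wt w|^{1+\nu}}{(t+|\wt w|)^{d+1}}\,d\wt w\le Ct^{\nu-1};
\]
the integral is absent if $d=1$. Thus $\rho(x)=t+O(t^{1+\nu})$ for small $t$, while $\rho(x)\asymp1$ for $t$ bounded below. The derivative bounds follow from those for $I$.
\end{proof}

\subsection{Estimates on the kernel}
Put
\[
\Theta(x,y)=\frac{|x-y|^2}{\delta(x)\delta(y)}.
\]
Since $\delta$ is $1$-Lipschitz, the set $\{y\in D:\Theta(x,y)\ge1/6\}$ contains $D\setminus B(x,\delta(x)/2)$ and does not meet $B(x,\delta(x)/3)$. We will also use
\begin{equation}\label{e:volume}
\int_{B_D(x,R)}\delta(y)^{-b}\,dy\le CR^{d-b},\qquad0\le b<1,\ R>0.
\end{equation}
To prove this, take $\lambda\in(d-1,d-b)$. By the covering property of $\partial D$, the set $\{y\in B_D(x,R):\delta(y)<s\}$ has measure at most $C(R/s)^\lambda s^d$ for $s\le R$. Now sum over $s=2^{-j}R$.

\begin{lemma}\label{l:kernel}
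Let $\ub<\beta<1\wedge\alpha$.

\noindent{\rm(i)} $c\le\sB\le C(1+\Theta)^\beta$ on $D\times D$.

\noindent{\rm(ii)} $\int_\Omega m\,dy\le C$, and for $x\in\Omega$ and $y\in D\setminus\{x\}$,
\[
c\,m(y)\le J(x,y)\le C\big(1+|x-y|^{-1}\big)^{d+\alpha}\delta(x)^{-\beta}m(y).
\]

\noindent{\rm(iii)} For each $q\in[0,\alpha-\ub)$ there is $a>0$ such that, for $x\in D$ and $\lambda\ge1/6$,
\[
\int_{\{y\in D:\,\Theta(x,y)\ge\lambda\}}|x-y|^qJ(x,y)\,dy\le C\lambda^{-a}\delta(x)^{q-\alpha}.
\]

\noindent{\rm(iv)} There is $a_0\in(0,2-\alpha]$ with the following property. Let $x\in\Omega$, $t=\delta(x)$ and $0<s'<s\le t/2$. If $\varphi\in C^2(B(x,s))$ and $t|\nabla\varphi|+t^2|\nabla^2\varphi|\le M$ there, then
\[
\Big|\int_{s'<|y-x|<s}(\varphi(y)-\varphi(x))J(x,y)\,dy\Big|\le CMt^{-\alpha}(s/t)^{a_0}.
\]
\end{lemma}

\begin{proof}
Write $l=|x-y|$.

(i) The argument of $\Phi$ in {\bf(A)} is at most $\big(1\vee\frac l{\delta(x)}\big)\big(1\vee\frac l{\delta(y)}\big)$. This is at most $1+2\Theta(x,y)$, because $|\delta(x)-\delta(y)|\le l$.

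(ii) For $y\in\Omega$ we have $m(y)\le\Phi(4/\delta(y))\le C\delta(y)^{-\beta}$, so \eqref{e:volume} gives the first claim. Next fix $y\in D$ and let
\[
\phi(s,t)=s^{-d-\alpha}\,\Phi\left(\frac{(s\wedge A)^2}{(t\wedge A)(\delta(y)\wedge A)}\right).
\]
With $l'=1+|y|$ and $t=\delta(x)$, we have $J(x,y)\asymp\phi(l,t)$, $m(y)=\phi(l',1)$ and $l\le l'\le2+l$. The monotonicity and the scaling of $\Phi$, together with $2\beta<d+\alpha$, give
\[
c\,\phi(l',t)\le\phi(l,t)\le(l'/l)^{d+\alpha}\phi(l',t),\qquad\phi(l',1)\le\phi(l',t)\le Ct^{-\beta}\phi(l',1).
\]
These imply the second claim.

(iii) Choose $\ub<b'<b<1\wedge(\alpha-q)$. On the set of integration, (i) gives $\sB\le C\Theta^{b'}\le C\lambda^{b'-b}\Theta^b$. By \eqref{e:volume}, the annulus $R/2\le l<R$ contributes at most $C\lambda^{b'-b}\delta(x)^{-b}R^{q+b-\alpha}$. Sum over $R=2^j\delta(x)$, $j\ge-1$.

(iv) For $l\le t/2$ we have $|\sB(x,y)-\sB(x,x)|\le C(l/t)^{\theta_0}$. This is {\bf(B1)} if $\alpha\ge1$; if $\alpha<1$ it holds with $\theta_0=0$, by (i). Hence
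\[
(\varphi(y)-\varphi(x))\sB(x,y)=\sB(x,x)\nabla\varphi(x)\cdot(y-x)+O\big(M(l/t)^2+M(l/t)^{1+\theta_0}\big).
\]
The linear term integrates to zero. Take $a_0=(2-\alpha)\wedge(1+\theta_0-\alpha)$.
\end{proof}

By (iii) and (iv), if $\varphi$ is a bounded Borel function on $D$ that is $C^2$ near a compact set $S\subset\Omega$, then
\[
L\varphi(x):=\lim_{s\downarrow0}\int_{D\setminus B(x,s)}(\varphi(y)-\varphi(x))J(x,y)\,dy-\kappa(x)\varphi(x)
\]
exists and is bounded on $S$, and the convergence is uniform on $S$.

\section{The function $\F$ and the half-space integral}\label{s:F}

Let $x=t\e$ and $y=tz$ be distinct points of $E^\xi$. Apply {\bf(B2)} to $(x,y)$, keeping the first term, and to $(y,x)$, keeping the second. Averaging gives
\begin{equation}\label{e:B2}
|\sB(x,y)-\sB(x,x)\F(z-\e)|\le C(l_+/l_-)^{\theta_1}l_+^{\theta_2}.
\end{equation}
For $z\in\bH$ put
\[
\omega(z)=\frac{|z-\e|^2}{z_d},\qquad\mu(dz)=\frac{\F(z-\e)}{|z-\e|^{d+\alpha}}\,dz.
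\]
Fix $z\in\bH\setminus\{\e\}$ and let $t\downarrow0$. Then $x,y\in E^\xi$ eventually, $\Theta(x,y)\to\omega(z)$ by Lemma \ref{l:rho}(i), and the right side of \eqref{e:B2} tends to $0$. So Lemma \ref{l:kernel}(i) gives, for $\ub<\beta<1\wedge\alpha$,
\begin{equation}\label{e:Fbound}
c\le\F(z-\e)\le C(1+\omega(z))^\beta.
\end{equation}

We will cut off along level sets of $\omega$, because these respect the symmetry of $\F$. For $0<\eps\le1/4$ let
\[
I_\eps=\{z\in\bH:\omega(z)\le\eps^2\},\qquad K_\eps=\{z\in\bH:\eps^2<\omega(z)<\eps^{-2}\}.
\]
From $|z_d-1|\le|z-\e|$ and $\omega(z)\ge z_d+z_d^{-1}-2$ we get
\begin{gather}
B(\e,\eps-\eps^2)\subset I_\eps\subset B(\e,\eps+\eps^2),\label{e:I}\\
z_d\ge\eps^2/2,\qquad|z|\le2\eps^{-2},\qquad|z-\e|\ge\eps/2\qquad\text{on }K_\eps.\label{e:K}
\end{gather}

\begin{lemma}\label{l:halfspace}
On $[(\alpha-1)_+,\alpha-\ub)$ the function $q\mapsto C(\alpha,q,\F)$ is finite, continuous and strictly increasing, and it vanishes at $(\alpha-1)_+$. For each such $q$ there is $a>0$ with
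\[
\int_{K_\eps}(z_d^q-1)\,\mu(dz)=C(\alpha,q,\F)+O(\eps^a).
\]
\end{lemma}

\begin{proof}
Let $k_q(s)=(s^q-1)(1-s^{\alpha-1-q})$, which is nonnegative on $(0,1)$. The substitution $z=\e+(s-1)(\wt u,1)$ turns \eqref{e:Cq} into
\[
C(\alpha,q,\F)=\int_{\{0<z_d<1\}}k_q(z_d)\,\mu(dz).
\]
The proof of Lemma \ref{l:kernel}(iii) used only \eqref{e:volume} and the upper bound on $\sB$. By \eqref{e:Fbound} it applies to $\bH$ and the point $\e$. It gives
\begin{equation}\label{e:mutail}
\int_{\{\omega\ge\eps^{-2}\}}|z_d^q-1|\,\mu(dz)\le C\int_{\{\omega\ge\eps^{-2}\}}|z-\e|^q\,\mu(dz)\le C\eps^a
\end{equation}
for some $a>0$, which we may take at most $2-\alpha$.

The map $z^*=\e-(z-\e)/z_d$ is an involution of $\bH$. It satisfies
\[
z_d^*=1/z_d,\qquad\omega(z^*)=\omega(z),\qquad\F(z^*-\e)=\F(z-\e),
\]
and the modulus of its Jacobian is $z_d^{-d-1}$. Hence $\int h(z)\,\mu(dz)=\int h(z^*)z_d^{\alpha-1}\mu(dz)$. Let $S$ be $K_\eps$ or $\{\omega\ge\eps^{-2}\}$. Mapping $S\cap\{z_d>1\}$ onto $S\cap\{z_d<1\}$, we obtain
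\[
\int_S(z_d^q-1)\,\mu(dz)=\int_{S\cap\{z_d<1\}}k_q(z_d)\,\mu(dz).
\]
For the second choice of $S$ this is $O(\eps^a)$, by \eqref{e:mutail}. On $I_\eps$ we have $|k_q(z_d)|\le C|z-\e|^2$ and $\F(z-\e)\le C$, so $I_\eps$ contributes $O(\eps^{2-\alpha})$ to $C(\alpha,q,\F)$. This proves finiteness and the formula.

Finally, $k_q(s)=s^q+s^{\alpha-1-q}-1-s^{\alpha-1}$ is strictly increasing in $q\ge(\alpha-1)_+$ for $s\in(0,1)$, and it vanishes at $q=(\alpha-1)_+$. The other claims follow from this, from \eqref{e:Fbound} and from dominated convergence.
\end{proof}

\section{Dynkin's formula and a touching lemma}\label{s:X}

The first lemma is standard; compare \cite[Theorem 4.8]{KSV23}. We include a proof to keep the paper self-contained.

\begin{lemma}\label{l:Dynkin}
Let $U$ be an open ball with $\overline U\subset\Omega$, let $\tau=\tau_U$, and let $x\in U$. Then $\E_x\tau<\infty$. If $\varphi$ is a bounded Borel function on $D$ that is $C^2$ near $\overline U$, then
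\begin{equation}\label{e:Dynkin}
\E_x\varphi(X_\tau)=\varphi(x)+\E_x\int_0^\tau L\varphi(X_t)\,dt.
\end{equation}
If $h\ge0$ is Borel and vanishes on $\overline U$, then
\begin{equation}\label{e:IW}
\E_xh(X_\tau)=\E_x\int_0^\tau\int_Dh(y)J(X_t,y)\,dy\,dt.
\end{equation}
\end{lemma}

\begin{proof}
Let $\lambda>0$ and $\varphi\in C^2_c(D)$. Let $\sF_U$ consist of the elements of $\sF$ vanishing quasi-everywhere off $U$, and let $\sE_\lambda=\sE+\lambda(\cdot,\cdot)_{L^2}$. We use two facts from \cite[Theorems 4.4.2 and 4.3.1]{FOT}. The process killed on leaving $U$ has Dirichlet form $(\sE,\sF_U)$. The $\sE_\lambda$-orthogonal projection of $\varphi$ onto $\sF_U$ is $\varphi-\E_\cdot[e^{-\lambda\tau}\varphi(X_\tau)]$.

Since $J$ is symmetric and the limit defining $L\varphi$ is uniform on $U$, we have $\sE_\lambda(\varphi,w)=\int_U(\lambda\varphi-L\varphi)w\,dx$ for $w\in\sF_U$. So the projection also equals the $\lambda$-resolvent of the killed process applied to $\lambda\varphi-L\varphi$. That is,
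\begin{equation}\label{e:resolvent}
\varphi(x)-\E_x[e^{-\lambda\tau}\varphi(X_\tau)]=\E_x\int_0^\tau e^{-\lambda t}(\lambda\varphi-L\varphi)(X_t)\,dt
\end{equation}
for almost every $x\in U$. By the Markov property, the difference $k$ of the two sides satisfies $k(x)=\lim_{t\downarrow0}\E_x[k(X_t);t<\tau]$ for every $x\in U$. As $X_t$ has a density, \eqref{e:resolvent} holds for every $x\in U$.

Take a nonzero $\varphi\ge0$ in $C_c^2(D\setminus\overline U)$. Then $\inf_UL\varphi>0$, and letting $\lambda\downarrow0$ shows that $\E_x\tau<\infty$. We may now let $\lambda\downarrow0$ in \eqref{e:resolvent}, which gives \eqref{e:Dynkin} for all $\varphi\in C_c^2(D)$. In particular \eqref{e:IW} holds for $h\in C_c^2(D\setminus\overline U)$. It then holds in general, since both sides define Radon measures on $D\setminus\overline U$. Finally, a general $\varphi$ is the sum of a function in $C^2_c(D)$ and a bounded function vanishing near $\overline U$.
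\end{proof}

The next lemma is the usual viscosity inequality. It is phrased so as to require no continuity of $f$, $\sB$ or $\kappa$.

\begin{lemma}[Touching lemma]\label{l:touch}
Let $f\ge0$ be harmonic in a neighbourhood of $x_0\in\Omega$, and let $\varphi\in C^2(D)$ be bounded. Fix a sign and put $v=\pm(f-\varphi)$. Suppose that $v\ge0$ on an open set $W\subset D$ containing $x_0$, and that $v(x_j)\to0$ for some sequence $x_j\to x_0$. Then every neighbourhood of $x_0$ has the property that the infimum over it of
\[
H(x):=\pm L\varphi(x)+\int_{D\setminus W}v(y)J(x,y)\,dy
\]
is at most $0$.
\end{lemma}

\begin{proof}
Otherwise $H\ge h_0>0$ on a small ball $U$ centred at $x_0$, with $\overline U\subset W\cap\Omega$ and $f$ harmonic near $\overline U$. Let $\tau=\tau_U$ and $x\in U$. Harmonicity and \eqref{e:Dynkin} give the equality below. The first inequality follows from \eqref{e:IW} and $v\ge0$ on $W$:
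\[
v(x)=\E_xv(X_\tau)\pm\E_x\int_0^\tau L\varphi(X_t)\,dt\ge\E_x\int_0^\tau H(X_t)\,dt\ge h_0\,\E_x\tau.
\]
All terms are finite, because $\E_xf(X_\tau)=f(x)<\infty$. Take $b\in C_c^2(U)$ with $b(x_0)=1$. By \eqref{e:Dynkin}, $b(x)\le\E_x\tau\cdot\sup_U|Lb|$. So $v$ is bounded below by a positive constant near $x_0$, a contradiction.
\end{proof}

\section{Barriers}\label{s:barriers}

Write $\|g\|=\sup(|g|+|\nabla g|+|\nabla^2g|)$. The next proposition is a version of \cite[Proposition 5.1]{CKSV} with a smooth factor $g$.

\begin{prop}\label{p:barrier}
Let $q\in[(\alpha-1)_+,\alpha-\ub)$ be positive. There is $\theta(q)>0$ such that, for all $g\in C_c^2(B(0,1))$ and $x\in\Omega$,
\[
\Big|L(g\rho^q)(x)-\big(C(\alpha,q,\F)-\kappa_0\big)\sB(x,x)g(x)\delta(x)^{q-\alpha}\Big|\le C\|g\|\,\delta(x)^{q-\alpha+\theta(q)}.
\]
\end{prop}

\begin{proof}
Assume $\|g\|=1$, and put $u=g\rho^q$ and $t=\delta(x)$. By Lemma \ref{l:rho}(ii), $|\nabla^ju|\le C\delta^{q-j}$ on $D$ for $j=0,1,2$. In particular,
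\begin{equation}\label{e:ugrowth}
|u(y)-u(x)|\le C|x-y|^q\qquad\text{if }\Theta(x,y)\ge1/6.
\end{equation}
Lemma \ref{l:kernel}(iii), (iv) and {\bf(K)} now give $|Lu(x)|\le Ct^{q-\alpha}$. So we may assume that $t$ is small. By {\bf(K)} and Lemma \ref{l:rho}(ii),
\begin{equation}\label{e:killing}
t^{\alpha-q}\kappa(x)u(x)=\kappa_0\sB(x,x)g(x)+O(t^{\nu\wedge\theta_3}).
\end{equation}

Use the coordinates $\mathrm{CS}_\xi$ of a nearest boundary point $\xi$, so that $x=t\e$. Put $\eps=t^\gamma$, where $0<\gamma\le\nu/7$ will be fixed below. Then $t^\nu\eps^{-4}\le\eps^3$. By Lemma \ref{l:rho}(i),
\begin{equation}\label{e:flat}
\delta(tz)/t=(z_d)_++O(t^\nu\eps^{-4})\qquad\text{for }|z|\le2\eps^{-2}.
\end{equation}
We split $t^{\alpha-q}\,\mathrm{p.v.}\!\int_D(u(y)-u(x))J(x,y)\,dy$ into three parts, according to the position of $z=y/t$.

\medskip\noindent\textbf{Step 1: $z\in I_\eps$.}
By Lemma \ref{l:kernel}(iv), the ball $B(\e,\eps-\eps^2)$ contributes $O(\eps^{a_0})$. By \eqref{e:I}, the rest of $I_\eps$ has measure $O(\eps^{d+1})$. On it $|u(y)-u(x)|\le Ct^q\eps$ and $J(x,y)\le C(t\eps)^{-d-\alpha}$. So it contributes $O(\eps^{2-\alpha})$.

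\medskip\noindent\textbf{Step 2: $z\notin I_\eps\cup K_\eps$.}
Here $(z_d)_+\le\eps^2|z-\e|^2$, which forces $|z-\e|\ge1/2$. We claim that $\delta(y)/t\le C\eps^2|z-\e|^2$. For $|z|\le2\eps^{-2}$ this follows from \eqref{e:flat}. For larger $z$ it follows from $\delta(y)/t\le|z|\le\eps^2|z|^2/2$. Thus $\Theta(x,y)\ge c\eps^{-2}$. By \eqref{e:ugrowth} and Lemma \ref{l:kernel}(iii), this part is $O(\eps^a)$ for some $a>0$.

\medskip\noindent\textbf{Step 3: $z\in K_\eps$.}
Let $M$ denote exponents that depend only on $d,\alpha,q,\theta_1,\theta_2$, and not on $\gamma$. By \eqref{e:K} and \eqref{e:flat}, $\delta(y)\asymp tz_d$. Also $y\in E^\xi$ for small $t$, since $|y|\le2t\eps^{-2}$ and
\[
|\wt y|^{1+\nu}\le4t^{1+\nu}\eps^{-4}\le8\eps y_d.
\]
We have $g(y)=g(x)+O(t\eps^{-2})$. By Lemma \ref{l:rho}(ii) and \eqref{e:flat}, $\rho(y)/t=z_d+O(t^\nu\eps^{-4})$. In \eqref{e:B2} we have $l_+\le Ct\eps^{-2}$ and $l_-\ge ct\eps^2$. Therefore
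\begin{align*}
t^{-q}(u(y)-u(x))&=g(x)(z_d^q-1)+O(t^\nu\eps^{-M}),\\
\sB(x,y)&=\sB(x,x)\F(z-\e)+O(t^{\theta_2}\eps^{-M}).
\end{align*}
By \eqref{e:K} and \eqref{e:Fbound}, the measure of $K_\eps$ is $O(\eps^{-M})$, and so are $z_d^q$, $\F(z-\e)$ and $|z-\e|^{-d-\alpha}$ on $K_\eps$. So this part equals
\[
\sB(x,x)g(x)\int_{K_\eps}(z_d^q-1)\,\mu(dz)+O(t^{\nu\wedge\theta_2}\eps^{-M}).
\]

Fix $\gamma$ so small that $M\gamma<\nu\wedge\theta_2$. Then every error term above is bounded by a constant times a positive power of $t$. Lemma \ref{l:halfspace} and \eqref{e:killing} finish the proof.
\end{proof}

For the rest of the paper we fix exponents $q$, $\theta$ and $\beta$ with
\[
p<q<(p+\theta(p))\wedge(\alpha-\ub),\qquad\theta=(p+\theta(p)-q)\wedge\theta(q),\qquad\ub<\beta<1\wedge(\alpha-q).
\]
Since $C(\alpha,q,\F)>C(\alpha,p,\F)=\kappa_0$, the proposition has the following consequence.

\begin{corollary}\label{c:barrier}
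For $g\in C_c^2(B(0,1))$ we have, on $\Omega$,
\begin{align*}
|L(g\rho^p)|&\le C\|g\|\,\delta^{q-\alpha+\theta},\\
L(g\rho^q)&\ge c\,g\,\delta^{q-\alpha}-C\|g\|\,\delta^{q-\alpha+\theta}\qquad\text{if }g\ge0.
\end{align*}
\end{corollary}

\section{The boundary Harnack principle}\label{s:bhp}

Let $f\ge0$ be harmonic in $\Omega$ and vanish continuously on $\partial D\cap B(0,1)$. Put
\[
T=\int_Df\,m\,dy\in[0,\infty].
\]
Fix a constant $k>0$ such that $k\rho^q\le\rho^p/16$ on $\Omega$.

\subsection{The lower bound}

\begin{prop}\label{p:lower}
We have $T<\infty$, and $f\ge cT\delta^p$ on $B_D(0,1/2)$.
\end{prop}

\begin{proof}
Take $\zeta\in C_c^2(B(0,1))$ with $\zeta\ge0$ and $\zeta=1$ on $B(0,7/8)$. Let
\[
u(x)=\zeta(x)\Big(\big(\tfrac12-|x|^2\big)\rho(x)^p+k\rho(x)^q\Big).
\]
Then $|u|\le C\delta^p$ on $D$, $u\ge c\delta^p$ on $B_D(0,1/2)$, and $u\le0$ outside $B(0,3/4)$. By Corollary \ref{c:barrier},
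\[
Lu\ge c\delta^{q-\alpha}-C\delta^{q-\alpha+\theta}\ge-c_1\qquad\text{on }B_D(0,7/8).
\]

Let $a>0$, and suppose that $\ell=\sup_D(au-f)$ is positive. Since $f\ge0$ and $p>0$, a maximizing sequence eventually stays in $B(0,3/4)$ and away from $\partial D$. So it has a limit point $x_0\in D$ with $|x_0|\le3/4$.

Put $\varphi=au-\ell$ and $v=f-\varphi$. Then $v\ge0$ on $D$, and $L\varphi=aLu+\kappa\ell\ge-c_1a$ near $x_0$. For every small ball $W$ centred at $x_0$, Lemmas \ref{l:touch} and \ref{l:kernel}(ii) give
\[
c\int_{D\setminus W}v\,m\,dy\le c_1a.
\]
Shrinking $W$, we get $\int_Dv\,m\,dy\le Ca$. Since $f\le v+au_+$ and $\int_\Omega m\,dy\le C$, it follows that $T\le c_2a$.

Therefore $f\ge au$ for every finite $a$ with $0<a<T/c_2$. As $f$ is finite, both claims follow.
\end{proof}

\subsection{The upper bound}

\begin{prop}\label{p:upper}
We have $f\le CT\delta^p$ on $B_D(0,1/2)$.
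\end{prop}

\begin{proof}
Put
\[
V=\rho^p-k\rho^q,\qquad\chi(x)=\tfrac9{16}-|x|^2,\qquad n=\frac2\alpha+\frac2\theta,\qquad N=n(d+\alpha).
\]
Note that $V\asymp\delta^p$ on $\Omega$, and that $\{\chi>0\}=B(0,3/4)$.

\medskip\noindent\textbf{Step 1: truncation.}
Fix $\eps>0$. By compactness and the boundary condition, there is $t_0>0$ such that $f(x)\le\eps$ whenever $x\in B_D(0,3/4)$ and $\delta(x)\le2t_0$. Let $G=\{x\in B_D(0,7/8):\delta(x)>t_0\}$. Define
\[
f_j(x)=\E_x[(f\wedge j)(X_{\tau_G})]\ \text{ on }G,\qquad f_j=f\wedge j\ \text{ on }D\setminus G.
\]
Each $f_j$ is bounded, and is harmonic in $G$ by the strong Markov property. Since $\overline G\subset\Omega$, we have $f_j\uparrow f$. It suffices to show that
\[
M:=\sup_{B_D(0,3/4)}\frac{\chi^N(f_j-\eps)}V\le CT,
\]
with $C$ independent of $\eps$ and $j$. Indeed, we can then let $j\to\infty$ and $\eps\to0$.

\medskip\noindent\textbf{Step 2: the test function.}
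We may assume $M>0$. The quotient above is positive only where $\delta>2t_0$, and there it is at most a constant (depending on $j$ and $t_0$) times $\chi^N$. So $M<\infty$, and a maximizing sequence has a limit point $x_0\in G\cap B(0,3/4)$. Put
\[
t=\delta(x_0)\in(0,1),\qquad\sigma=\chi(x_0)\in(0,1).
\]
On $B(x_0,\sigma/4)$ we have $\sigma/2\le\chi\le3\sigma/2$. Multiplying $(\sigma/\chi)^N$ by a cutoff at scale $\sigma$, we obtain $g\in C^2_c(B(x_0,\sigma/4))$ with
\[
g\ge0,\qquad g=(\sigma/\chi)^N\ \text{ on }B(x_0,\sigma/8),\qquad\|g\|\le C\sigma^{-2}.
\]
Let
\[
\varphi=\eps+M\sigma^{-N}gV,\qquad s=s_0\sigma^n,\qquad W=B_D(x_0,s),
\]
where the constant $s_0\in(0,1/16]$ will be fixed in Step 3. Since $n>1$, we have $s\le\sigma/16$. By the definition of $M$, $\varphi\ge f_j$ on $W$, and $\varphi-f_j\to0$ along a sequence converging to $x_0$.

Below, $x$ is so close to $x_0$ that $|x-x_0|\le s/2$, $g(x)\ge1/2$ and $t/2\le\delta(x)\le2t$.

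\medskip\noindent\textbf{Step 3: the barrier inequality.}
By Corollary \ref{c:barrier}, there are constants $c_1,c_2>0$ such that
\begin{equation}\label{e:super}
-L(gV)(x)\ge\big(2c_1-c_2\sigma^{-2}t^\theta\big)t^{q-\alpha}.
\end{equation}
We claim that, for a suitable choice of $s_0$,
\begin{equation}\label{e:claim}
-L(gV)(x)+\int_{D\setminus W}g(y)V(y)J(x,y)\,dy\ge c_1t^{q-\alpha}.
\end{equation}
If $c_2\sigma^{-2}t^\theta\le c_1$, this follows from \eqref{e:super}, because the integral is nonnegative.

Otherwise $t\ge c_3\sigma^{2/\theta}$, where $c_3=(c_1/c_2)^{1/\theta}$. Then $t/s\ge(c_3/s_0)\sigma^{-2/\alpha}$. If $s_0\le c_3/4$, it follows that $s\le t/4$. So the annulus $s\le|y-x_0|<2s$ lies in $D$, and on it
\[
g(y)V(y)\ge ct^p\ge ct^q,\qquad J(x,y)\ge cs^{-d-\alpha}.
\]
The integral in \eqref{e:claim} is therefore at least
\[
c_4t^qs^{-\alpha}\ge c_4(c_3/s_0)^\alpha\sigma^{-2}t^{q-\alpha},
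\]
with $c_4$ independent of $s_0$. Fix $s_0\le(1/16)\wedge(c_3/4)$ so small that $c_4(c_3/s_0)^\alpha\ge c_2$. As $t<1$, the integral then outweighs the negative term in \eqref{e:super}. This proves \eqref{e:claim}.

\medskip\noindent\textbf{Step 4: conclusion.}
By Lemma \ref{l:kernel}(ii) and $f_j\le f$,
\[
\int_{D\setminus W}f_j(y)J(x,y)\,dy\le Cs^{-d-\alpha}t^{-\beta}T\le c_5\sigma^{-N}t^{q-\alpha}T.
\]
The second inequality holds because $N=n(d+\alpha)$ and $\beta<\alpha-q$. The constant $\eps$ in $\varphi$ contributes nonnegative amounts to both $-L\varphi$ and $\int_{D\setminus W}\varphi J\,dy$. Hence \eqref{e:claim} gives
\[
-L\varphi(x)+\int_{D\setminus W}(\varphi-f_j)(y)J(x,y)\,dy\ge(c_1M-c_5T)\,\sigma^{-N}t^{q-\alpha}
\]
for all $x$ near $x_0$. By Lemma \ref{l:touch}, applied to $v=\varphi-f_j$, the right side cannot be positive. Thus $M\le c_5T/c_1$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{t:main} and \ref{t:BHP}]
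Propositions \ref{p:lower} and \ref{p:upper} give $f\asymp T\delta^p$ on $B_D(0,1/2)$. When the scaling of Section \ref{s:geometry} is undone, $\delta$ becomes $\delta/r$ and $T$ becomes $r^\alpha\int_Df\,m_{Q,r}\,dy$. This is Theorem \ref{t:main}. Applying it at the two points $x$ and $y$ gives Theorem \ref{t:BHP}.
\end{proof}

\end{document}
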